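# Optimal probes for all-time gravimetry enhancement under decoherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** A squeezed state with position–momentum correlations can beat the shot-noise limit of free-fall gravimetry at every interaction time, provided the fall is unitary. We determine the best possible all-time enhancement under momentum diffusion of any strength, optimizing over all probes of a given energy, including mixed, non-Gaussian and entangled ones. Without entanglement, the optimum is a correlated squeezed state whose phase we give exactly. Its gain disappears as the cube root of the diffusion rate when that rate tends to zero, so the unitary result is a singular limit. A gain $G$ that survives weak diffusion requires at least $\log_2G$ ebits of entanglement with a protected reference, at any energy. A two-mode squeezed probe with $\bar n$ motional quanta keeps the full unitary gain $2\bar n+1$ at all times and all diffusion rates. It uses the least possible energy and is within 0.45 ebit of the least possible entanglement.

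*Introduction.* Freely falling quantum systems measure the gravitational acceleration $g$ with high precision [1], and time-of-flight force sensing below the zero-point level is now studied with levitated nanoparticles [2]. The variance of an unbiased estimate from one run is at least $1/\mathcal F$, where $\mathcal F$ is the quantum Fisher information (QFI) [3]. For a unitary fall the QFI is well understood [4,5], including when the duration is a nuisance parameter [6].

De Araujo, Marinho, Santos and Vieira [7] examined whether one fixed probe can beat the vacuum at *every* interaction time. They found that squeezing along position or momentum cannot, while squeezing at the intermediate phase $\theta=\pi/4$ can. They considered pure Gaussian probes and left decoherence open.

Related optimality results concern different tasks. Squeezed states are optimal for a resonant force on a damped oscillator [8], and adaptive bounds are known for that model [9]. Fock states give the optimal noiseless gain $2\bar n+1$ for a displacement of unknown direction [10,11]. Under loss and phase noise, numerical searches favor non-Gaussian probes [12]. Two-mode squeezing senses both components of a displacement [13] and has been proposed for broadband gravitational-wave detection [14]. In free fall, both the signal and the accumulated noise change orientation in phase space over time, and none of these results identifies the best fixed probe.

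In this Letter we solve that problem exactly. We prove a long-time law for the QFI of an arbitrary probe (Theorem 1). From it we obtain the minimum energy needed for any all-time gain at any diffusion rate, with and without entanglement (Theorem 2). We then show that entanglement sets the size of the gain that is stable against weak noise (Theorem 3). All proofs are in the Supplemental Material (SM).

*The model.* A particle of mass $m$ falls for a time $\tau$ under the standard master equation for position decoherence [15,16],

$$\dot\rho=-\frac i\hbar\Big[\frac{p^2}{2m}+mgz,\rho\Big]-\Lambda[z,[z,\rho]].\tag{1}$$

As in Ref. [7], $\sigma_0$ is the width of the vacuum and $\tau_0=m\sigma_0^2/\hbar$. We measure $g$ in units of $\sigma_0/(8\tau_0^2)$ and set

$$Z=\frac z{\sigma_0},\quad P=\frac{2\sigma_0p}\hbar,\quad x=\frac\tau{4\tau_0},\quad\kappa=\frac{32}3\Lambda\sigma_0^2\tau_0,\quad y=\kappa x^3.\tag{2}$$

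A *probe* is any initial state of the particle and an optional reference system $A$, which is idle and noiseless during the fall. It is *separable* if it is a mixture of product states. This includes every state of the particle alone and every recorded random choice of such states.

The probe has energy at most $\bar n$ if $\langle Z^2+P^2\rangle\le4\bar n+2$, and we always take $\bar n$ finite. The covariance matrix of $(Z,P)$ is

$$V=\begin{pmatrix}a&c\\c&b\end{pmatrix},\qquad\det V\ge1.\tag{3}$$

The squeezed vacua of Ref. [7] have $\bar n=\sinh^2r$, $\;a,b=\cosh2r\mp\sinh2r\cos2\theta$ and $c=\sinh2r\sin2\theta$.

*Gravitational acceleration estimation.* We start from a covariance bound, which adapts the method of Refs. [8,17] to free fall.

**Proposition 1.** Every probe with covariance $V$ satisfies

$$\mathcal F(x)\le\frac{x^2}{3\kappa x+1/h_V(x)},\qquad h_V(x)=a-\frac{c^2}b+\frac{(x+c/b)^2}{1/b+y}.\tag{4}$$

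Equality holds for a Gaussian purification of $V$. This state needs one reference mode, or none if $\det V=1$.

Write $h_G$ for $h_V$ at $V=GI$, and define

$$\mathcal B_G(x)=\frac{x^2}{3\kappa x+1/h_G(x)},\qquad h_G(x)=G+\frac{x^2}{1/G+y}.\tag{5}$$

The curve $\mathcal B_1$ is the vacuum QFI, or shot-noise limit. The curve $\mathcal B_G$ results from dividing the zero-point noise of both quadratures by $G$ while leaving the diffusion unchanged. It also has a direct operational meaning: $\mathcal B_{e^{2r}}(x)$ is the largest QFI of any probe of energy $\sinh^2r$ that is tailored to the single time $x$.

Equation (4) cannot distinguish a mixed or non-Gaussian state of the particle from an entangled Gaussian state with the same $V$. Our first result does.

**Theorem 1.** For every probe and every $\kappa>0$,

$$\lim_{x\to\infty}9\kappa^2\Big[\frac x{3\kappa}-\mathcal F(x)\Big]=\operatorname{Var}(P|A):=\inf_O\langle(P-O)^2\rangle,\tag{6}$$

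where $O$ runs over the bounded observables of $A$.

The right side is Reid's inference variance [18], and it equals $b$ when there is no reference. This exposes a conflict. At $\kappa=0$, beating the vacuum by a fixed factor at long times requires $b>1$. At any $\kappa>0$, a particle alone with $b>1$ eventually does worse than the vacuum.

*Relative quantum Fisher information and all-time gain.* Reference [7] uses the ratio $\mathcal Q=\mathcal F/\mathcal B_1$. For $\kappa>0$, Theorem 1 gives $\mathcal Q\to1$ for every probe, so $\inf_x\mathcal Q$ cannot measure an enhancement. We therefore say that a probe *has gain $G\ge1$ at $\kappa$* if

$$\mathcal F(x)\ge\mathcal B_G(x)\quad\text{for all }x>0.\tag{7}$$

At $\kappa=0$ this is exactly $\inf_x\mathcal Q\ge G$. At any $\kappa$, a gain $G>1$ implies $\mathcal Q>1$ at all times.

For $\kappa=0$ we have $h_V=a+2cx+bx^2$, so $G\le\min(a,b)\le2\bar n+1$. The $\theta=\pi/4$ state attains this value, $G=\cosh2r$. (The long-time entry $\cosh^22r$ in Table I of Ref. [7] should read $\cosh2r$, as Eq. (2) of that work shows.)

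For $\kappa>0$, Eq. (4) shows that the same state is *worse* than the vacuum exactly when

$$y^2>1+x^2+2x(1+y)\coth r.\tag{8}$$

For weak noise, the crossing occurs at $x$ of order $\kappa^{-1/2}$. The loss does not vanish with $\kappa$. Taking $\kappa\to0$ at fixed $t=\kappa x$ gives $\mathcal Q\to[3+1/(1+t)]/[3+b/(b+t)]$, which approaches $3/4$ for $1\ll t\ll b$. More generally, every separable probe with a noiseless gain $G>1$, including Fock states, eventually falls below the vacuum for each $\kappa>0$.

To state the true optimum, fix $\kappa>0$ and $G>1$. For $u\ge1$ define

$$\Phi(u)=u^2+\frac{2u(u^2-1)}{u+3},\qquad x_u=\Big[\frac{2u}{(u+3)G\kappa}\Big]^{1/3},\tag{9}$$

and let $V_u$ have the entries

$$b_u=\frac G{\Phi(u)},\qquad c_u=(u-1)\,b_ux_u,\qquad a_u=G+\frac{c_u^2}{b_u}.\tag{10}$$

The function $\Phi$ increases from $\Phi(1)=1$ to infinity. Let $u_*$ solve $\Phi(u_*)=G^2$. Since $\det V_u=G^2/\Phi(u)$, the matrices $V_u$ are physical for $1\le u\le u_*$.

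**Theorem 2.**

(i) A separable probe with energy at most $\bar n$ and gain $G$ at $\kappa$ exists if and only if

$$4\bar n+2\ \ge\ \operatorname{Tr}V_{u_*}=G+\frac{1+(u_*-1)^2x_{u_*}^2}{G}.\tag{11}$$

The correlated squeezed vacuum with covariance $V_{u_*}$ is optimal.

(ii) An arbitrary probe with these properties exists if and only if

$$4\bar n+2\ \ge\ \min_{1\le u\le u_*}\operatorname{Tr}V_u.\tag{12}$$

A Gaussian purification of the minimizing $V_u$ is optimal.

Thus no mixed or non-Gaussian state of the particle improves on correlated squeezing. The optimal phase, however, is not $\pi/4$. It satisfies

$$\cos2\theta_{\rm opt}=\frac{1/G-\cosh2r}{\sinh2r},\qquad\sin2\theta_{\rm opt}>0.\tag{13}$$

At fixed energy it tends to $\pi/2$ as $\kappa\to\infty$, and to $\arctan e^r$ as $\kappa\to0^+$. In the latter limit the best separable and unrestricted gains obey

$$G_{\rm sep}=1+3\sqrt{\bar n}\,(2\kappa)^{1/3}[1+o(1)],\qquad G_{\rm all}\to2\bar n+1.\tag{14}$$

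At $\kappa=0$ exactly, $G_{\rm sep}=2\bar n+1$, so the separable optimum is discontinuous. Table I compares the probes.

**Table I.** All-time gain of probes with energy $\bar n=\sinh^2r$.

| Probe | $\kappa=0$ | small $\kappa>0$ |
|---|---|---|
| Squeezed, $\theta=\pi/4$ [7] | $2\bar n+1$ | falls below vacuum |
| Fock state, integer $\bar n$ [10] | $2\bar n+1$ | falls below vacuum |
| Squeezed, $\tan\theta=e^r$ | $1$ | $1$ |
| Best separable probe | $2\bar n+1$ | $\approx1+3\sqrt{\bar n}(2\kappa)^{1/3}$ |
| Two-mode squeezed | $2\bar n+1$ | $2\bar n+1$ |

Entanglement among falling particles does not remove the discontinuity. Take $M$ independently diffusing particles in any joint state, with no reference and $\bar n$ quanta in total. Then $\mathcal F\ge M\mathcal B_G$ at all times is achievable if and only if Eq. (11) holds.

*Entanglement cost.* Call a gain *robust* if one fixed probe has it for arbitrarily small positive values of $\kappa$. Let $E_F$ be the entanglement of formation between the particle and $A$, in nats.

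**Theorem 3.**

(i) Every robust gain satisfies

$$G\le\min\{2\bar n+1,\ e^{E_F}\}.\tag{15}$$

(ii) The two-mode squeezed vacuum has $\mathcal F=\mathcal B_{2\bar n+1}$ for all $x$ and $\kappa$. Its entanglement is at most $\ln(2\bar n+1)+\ln(e/2)$.

(iii) A probe without a reference that has robust gain $1$ has exactly the momentum distribution of the vacuum, up to a shift. Among squeezed vacua with $r>0$, only those with $\tan\theta=e^r$ qualify. They have $\mathcal Q>1$ for all $x>0$ and $\kappa\ge0$.

In particular, a $d$-level reference, such as an idle internal spin, limits the robust gain to $d$ at any energy. Yadin, Fadel and Gessner [19] used the comparison of a QFI with an inference variance to witness steering. Here both quantities arise from a single sensing task at different times, and together they bound the amount of entanglement.

*Measurement schemes.* For a squeezed vacuum, a bare momentum measurement has classical Fisher information $x^2/(3\kappa x+b)$. This reaches the QFI only if $c=-bx$, which is why Ref. [7] had to retune the squeezing phase for each time.

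The probe can stay fixed if the readout is tuned instead, as Ref. [4] proposed for the unitary case. At the end of the fall, apply a short harmonic pulse $P\to P-\chi Z$ with

$$\chi=\frac{bx+c}{a+3cx+2bx^2+y\det V}.\tag{16}$$

Then measure the momentum, together with one quadrature of the reference if there is one. For every optimal probe above, a linear combination of the outcomes is an unbiased estimate of $g$ with variance exactly $1/\mathcal F$. This holds in a single run, for all $g$, $x$ and $\kappa$.

*Conclusion.* We have found the exact trade-off between energy, decoherence and all-time enhancement in free-fall gravimetry. Correlated squeezing with the phase (13) is optimal among all separable probes. A gain that survives weak diffusion requires entanglement, and two-mode squeezing provides the largest such gain.

The results assume no control during the fall and a noiseless reference whose energy is not counted. As in Ref. [7], the criterion covers arbitrarily long falls. Our probes keep their guarantees on any finite range of times, but the best separable probe for a prescribed finite range remains open.

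## References

1. A. Peters, K. Y. Chung and S. Chu, Metrologia **38**, 25 (2001).
2. S. Otabe, M. Kamba, Y. Kojima and K. Aikawa, arXiv:2605.09854.
3. S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).
4. M. Kritsotakis, S. S. Szigeti, J. A. Dunningham and S. A. Haine, arXiv:1710.06340.
5. G. Stucchi and M. G. A. Paris, arXiv:2506.20352.
6. S. S. Wani, S. Abdi, R. Naik and S. Al-Kuwari, arXiv:2604.24792.
7. O. R. de Araujo, L. S. Marinho, J. F. G. Santos and C. H. S. Vieira, arXiv:2510.13973.
8. C. L. Latune, B. M. Escher, R. L. de Matos Filho and L. Davidovich, arXiv:1210.3316.
9. W. Górecki, F. Albarelli, S. Felicetti, R. Di Candia and L. Maccone, arXiv:2409.18791.
10. F. Wolf *et al.*, Nat. Commun. **10**, 2929 (2019).
11. P. T. Grochowski and R. Filip, arXiv:2505.20832.
12. S. Maliakal, Z. Mann, C. Wipf, R. X. Adhikari, S. Direkci and Y. Chen, arXiv:2606.19649.
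13. M. G. Genoni *et al.*, Phys. Rev. A **87**, 012107 (2013).
14. Y. Ma *et al.*, Nat. Phys. **13**, 776 (2017).
15. E. Joos and H. D. Zeh, Z. Phys. B **59**, 223 (1985).
16. D. Branford, C. N. Gagatsos, J. Grover, A. J. Hickey and A. Datta, arXiv:1901.02497.
17. B. M. Escher, L. Davidovich, N. Zagury and R. L. de Matos Filho, arXiv:1207.3307.
18. M. D. Reid, Phys. Rev. A **40**, 913 (1989).
19. B. Yadin, M. Fadel and M. Gessner, Nat. Commun. **12**, 2410 (2021).
20. L. D. Brown, Ann. Math. Statist. **42**, 855 (1971).
21. S. D. Personick, IEEE Trans. Inf. Theory **17**, 240 (1971).
22. Q. Zhuang, Z. Zhang and J. H. Shapiro, Phys. Rev. A **97**, 032329 (2018).
23. M. J. W. Hall, Phys. Rev. A **62**, 012107 (2000); M. J. W. Hall and H. M. Wiseman, arXiv:1201.4542.
24. A. S. Holevo, Probl. Inf. Transm. **9**, 177 (1973).
25. A. J. Stam, Inf. Control **2**, 101 (1959).

---

# Supplemental Material

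Section I solves the dynamics and proves the bound (4). Sections II, III and IV prove Theorems 1, 2 and 3. Section V constructs the measurement that attains the bound (4).

## I. Time evolution and covariance bound

**Dynamics.** We have $[Z,P]=2i$. The operator $D(\xi)=e^{i(\xi_2Z-\xi_1P)/2}$ shifts $(Z,P)$ by $\xi$, and we write $\rho_\xi=D(\xi)\rho D(\xi)^\dagger$.

Equation (1) is the average of unitary evolutions under gravity and a white random force. In our units, the momentum kick during $dx'$ has mean $-g\,dx'$ and variance $3\kappa\,dx'$. Free motion maps $Z\to Z+2xP$, so in the interaction picture a kick $dP$ at time $x'$ is the displacement $(-2x',1)\,dP$.

Adding the kicks, the final state is $\mathbb E\,\rho_{gv+\xi}$, where $\xi$ is a centered Gaussian vector with covariance $N$ and

$$v=\begin{pmatrix}x^2\\-x\end{pmatrix},\qquad N=\kappa\begin{pmatrix}4x^3&-3x^2\\-3x^2&3x\end{pmatrix}=\frac{3\kappa}x\,vv^T+y\,e_1e_1^T.\tag{S1}$$

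We write $\mathcal N_N(\rho)=\mathbb E\rho_\xi$. The final states form a unitary orbit, so $\mathcal F$ does not depend on $g$.

**The QFI norm.** For a state $\rho$ and a Hermitian trace-class operator $\Delta$, put

$$\|\Delta\|_\rho^2=\sup_X\{2\operatorname{Tr}X\Delta-\operatorname{Tr}X^2\rho\},\tag{S2}$$

where $X$ runs over bounded Hermitian operators. The QFI of a family $\rho(g)$ is $\|\partial_g\rho\|^2_\rho$. We use the following standard facts.

- This is the Hilbert norm dual to $(\operatorname{Tr}X^2\rho)^{1/2}$, and its square is jointly convex in $(\Delta,\rho)$.
- It contracts when a channel acts on both $\Delta$ and $\rho$.
- For faithful $\rho$ with eigenvalues $\lambda_j$, it is given by $\|\Delta\|_\rho^2=\sum_{jk}2|\Delta_{jk}|^2/(\lambda_j+\lambda_k)$.
- The QFI is additive on product families. For a unitary family it is at most four times the variance of the generator.

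**Proof of the bound (4).** Let $W=V/\det V$. The family $\rho_{gw}$ has QFI at most

$$\operatorname{Var}(w_2Z-w_1P)=w^TW^{-1}w.$$

Taking $w=v$ settles the case $\kappa=0$.

For $\kappa>0$, the final state can be produced from $\rho_{gw}$ and an independent classical Gaussian vector with mean $g(v-w)$ and covariance $N$. One displaces the state by that vector, an operation that does not involve $g$. Hence

$$\mathcal F\le\min_w\big[w^TW^{-1}w+(v-w)^TN^{-1}(v-w)\big]=v^T(W+N)^{-1}v.\tag{S3}$$

By Eq. (S1) and the Sherman–Morrison formula, the reciprocal of the right side is $3\kappa/x+1/(x^2h_V)$, where

$$h_V(x)=\frac{v^T(W+ye_1e_1^T)^{-1}v}{x^2}=\min_s\Big[a+2cs+bs^2+\frac{(x-s)^2}y\Big].\tag{S4}$$

The minimizer is $s=(x-cy)/(1+by)$, and the minimum is the expression in Eq. (4). ∎

Since $W^{-1}$ is linear in $V$, the bound (S3) is a minimum of affine functions and is therefore concave in $V$.

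**The optimum at a single time.** The conditions $\det V\ge1$ and $\operatorname{Tr}V\le2\cosh2r$ imply $V\le e^{2r}I$. Equation (S4) then gives $h_V\le h_{e^{2r}}$.

For equality, take the squeezed vacuum whose major axis is $(1,s_0)$, with $s_0=x/(1+e^{2r}y)$. Its convex objective in Eq. (S4) is tangent to that of $e^{2r}I$ at $s_0$, which minimizes the latter. The two minima therefore coincide, and the largest QFI is $\mathcal B_{e^{2r}}(x)$.

## II. Quantum Fisher information at long times

We restrict $A$ to the support of $\rho_A$, so that $\rho_A$ is faithful. A subscript $A$ denotes the partial trace over the particle.

**Lemma 1.** Suppose $\|\Delta\|_\rho<\infty$. As the smallest eigenvalue of $N$ tends to infinity,

$$\|\mathcal N_N(\Delta)\|_{\mathcal N_N(\rho)}\to\|\Delta_A\|_{\rho_A}.$$

The same holds when the particle is replaced by any finite number of modes.

*Proof.* Tracing out the particle shows that the left side is never smaller than the right side. We prove the opposite bound in four steps, none of which depends on the number of modes.

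*Step 1: we may assume that $\rho$ is faithful.* Since $\mathcal N_N=\mathcal N_{N-I}\mathcal N_I$, we may replace $(\Delta,\rho)$ by their images under $\mathcal N_I$. This leaves $\Delta_A$ and $\rho_A$ unchanged.

To see that $\mathcal N_I(\rho)$ is faithful, let $\Psi$ lie in its kernel. By continuity, $\rho D(\xi)^\dagger\Psi=0$ for all $\xi$. The closed span of the vectors $D(\xi)^\dagger\Psi$ is invariant under all displacements. By irreducibility, its projector has the form $I\otimes\Pi$. Then $\operatorname{Tr}\rho_A\Pi=0$, so $\Pi=0$ and $\Psi=0$.

*Step 2: we may assume that $-C\rho\le\Delta\le C\rho$ for some finite $C$.* Let $\Pi_k$ project onto the first $k$ eigenvectors of $\rho$. Each $\Pi_k\Delta\Pi_k$ obeys such a bound. The eigenbasis formula gives $\|\Delta-\Pi_k\Delta\Pi_k\|_\rho\to0$. By contractivity, the truncation changes each side of the claim by at most this amount, uniformly in $N$.

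*Step 3: the supremum (S2) may be restricted to $\|X\|\le C$.* The order bound of Step 2 survives the channel. Let $E$ be the spectral measure of $X$, and set $\mu(dt)=\operatorname{Tr}E(dt)\mathcal N_N(\rho)$. Then $\operatorname{Tr}E(dt)\mathcal N_N(\Delta)=f(t)\mu(dt)$ with $|f|\le C$. The objective equals $\int(2tf-t^2)\,d\mu$, and clipping $X$ to $[-C,C]$ cannot lower it.

*Step 4: the channel forgets the particle.* Let $\omega_N=\mathcal N_N(|0\rangle\langle0|)$. For every trace-class operator $T$,

$$\|\mathcal N_N(T)-\omega_N\otimes T_A\|_1\to0.\tag{S5}$$

Indeed, take $T=|\alpha\rangle\langle\alpha|\otimes T'$ with $|\alpha\rangle$ coherent. The norm is then at most $\|T'\|_1$ times the $L^1$ distance between two Gaussian densities with covariance $N$ and a fixed offset. That distance tends to zero. Such operators span a dense subspace of the trace class, and the maps in Eq. (S5) have norm at most 2, so Eq. (S5) holds in general.

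Apply Eq. (S5) to $\rho$ and $\Delta$ inside the restricted supremum of Step 3. This gives

$$\|\mathcal N_N(\Delta)\|^2_{\mathcal N_N(\rho)}\le\|\omega_N\otimes\Delta_A\|^2_{\omega_N\otimes\rho_A}+o(1)\le\|\Delta_A\|^2_{\rho_A}+o(1).\qquad∎$$

**Proof of Theorem 1.** Let $\omega=\mathcal N_N(\rho)$, and let $\omega'$ be the $g$-derivative of the final state at $g=0$. Equation (S1) gives $N^{-1}v=-e_2/(3\kappa)$. Differentiating the Gaussian weight therefore yields

$$3\kappa\,\omega'=-\mathbb E[\xi_2\rho_\xi].$$

Write $P\circ\rho=(P\rho+\rho P)/2$. Since $D(\xi)PD(\xi)^\dagger=P-\xi_2$,

$$\mathcal N_N(P\circ\rho)=P\circ\omega+3\kappa\,\omega'.\tag{S6}$$

Because the energy is finite, $P$ is the limit of its bounded spectral truncations in the norm $(\operatorname{Tr}X^2\omega)^{1/2}$. It follows that

$$\|P\circ\omega\|_\omega^2=\operatorname{Tr}P^2\omega=\langle P^2\rangle+3\kappa x,$$

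and that the inner product of $P\circ\omega$ with $\omega'$ is $\operatorname{Tr}P\omega'=-x$. Taking squared norms in Eq. (S6) gives the exact identity

$$9\kappa^2\Big[\frac x{3\kappa}-\mathcal F\Big]=\langle P^2\rangle-\|\mathcal N_N(P\circ\rho)\|^2_{\omega}.\tag{S7}$$

This is a quantum form of Brown's relation between Fisher information and Bayesian mean-square error [20,21].

The smallest eigenvalue of $N$ is at least $\det N/\operatorname{Tr}N=3\kappa x^3/(4x^2+3)$, which diverges. Also $\|P\circ\rho\|^2_\rho=\langle P^2\rangle$ is finite. By Lemma 1, the right side of Eq. (S7) tends to

$$\langle P^2\rangle-\sup_O\{2\langle PO\rangle-\langle O^2\rangle\}=\operatorname{Var}(P|A).\qquad∎$$

For $\mathcal B_G$ the same limit equals $1/G$, because $h_G\to G$. We conclude that

$$\text{gain }G\text{ at some }\kappa>0\quad\Longrightarrow\quad\operatorname{Var}(P|A)\le1/G.\tag{S8}$$

## III. Optimal probes at a given diffusion rate

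We now prove Theorem 2. By Proposition 1, gain $G$ requires $h_V\ge h_G$ for all $x$. This condition is also sufficient for the centered Gaussian purification of $V$, whose energy is given by $4\bar n+2=\operatorname{Tr}V$.

**The matrices $V_u$ have gain $G$.** For $u=1$ we have $V_1=GI$ and there is nothing to prove. Let $u>1$. Since $a_u-c_u^2/b_u=G$, the inequality $h_{V_u}(x)\ge h_G(x)$ is equivalent to

$$(u-1)x_u\ge(w-1)x,\qquad w=\Big[\frac{\Phi(u)+Gy}{1+Gy}\Big]^{1/2}.\tag{S9}$$

As $x$ grows, $w$ decreases from $\sqrt{\Phi(u)}$ to $1$. Eliminating $y$ gives

$$G\kappa\,[(w-1)x]^3=\frac{(\Phi(u)-w^2)(w-1)^2}{w+1}.$$

The logarithmic derivative of the right side with respect to $w$ is

$$\frac{w+3}{w^2-1}-\frac{2w}{\Phi(u)-w^2},$$

which has the sign of $\Phi(u)-\Phi(w)$. The maximum is therefore at $w=u$. There $Gy=2u/(u+3)$, that is, $x=x_u$. This proves Eq. (S9), with equality at $x_u$.

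**A supporting inequality.** For $V_u$ at time $x_u$ we have $b_uy=2/(3u^2+3u-2)$, so the minimizer in Eq. (S4) is

$$s_u=\frac{3u+1}{3(u+1)}\,x_u>0.$$

Any $V$ with $h_V\ge h_G$ satisfies $h_V(x_u)\ge h_{V_u}(x_u)$. Using $s_u$ as a trial value for $V$ in Eq. (S4), we obtain

$$a+2cs_u+bs_u^2\ \ge\ a_u+2c_us_u+b_us_u^2.\tag{S10}$$

Letting $x\to\infty$ in $h_V\ge h_G$ also gives

$$a-c^2/b\ge G.\tag{S11}$$

**Lower bound on the energy.** Let $V$ be physical, with $h_V\ge h_G$. There are three cases.

*Case $b\ge G$.* Equation (S11) gives $a\ge G$, so $\operatorname{Tr}V\ge2G=\operatorname{Tr}V_1$.

*Case $1/G<b<G$.* Here $b=b_u$ for some $u\in(1,u_*)$. If $a<a_u$, then Eq. (S11) gives $c\le\sqrt{b(a-G)}<c_u$, which contradicts Eq. (S10). Hence $\operatorname{Tr}V\ge\operatorname{Tr}V_u$.

*Case $b\le1/G$.* Let a star denote values at $u_*$, so that $b_*=1/G$ and $a_*b_*=1+c_*^2$. Put $\delta a=a-a_*$, and define $\delta b\le0$ and $\delta c$ likewise. The uncertainty relation $ab\ge1+c^2$ gives

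$$b_*a+a_*b\ge2\sqrt{(1+c^2)(1+c_*^2)}\ge2(1+cc_*).$$

Equivalently, $2c_*\delta c\le b_*\delta a+a_*\delta b$. Substituting this into Eq. (S10) yields

$$0\le\Big(1+\frac{s_*b_*}{c_*}\Big)\delta a+\Big(s_*^2+\frac{s_*a_*}{c_*}\Big)\delta b.\tag{S12}$$

The second coefficient exceeds the first. Indeed, $a_*\ge G=b_*\Phi(u_*)$, so

$$\frac{s_*(a_*-b_*)}{c_*}\ge\frac{s_*}{x_{u_*}}\,\frac{\Phi(u_*)-1}{u_*-1}=\frac{(3u_*+1)(u_*+1)}{u_*+3}\ge2.$$

Since $\delta b\le0$, Eq. (S12) implies $\delta a+\delta b\ge0$. Thus $\operatorname{Tr}V\ge\operatorname{Tr}V_{u_*}$.

Because $\operatorname{Tr}V\le4\bar n+2$, the three cases prove part (ii).

**Separable probes.** Write the probe as a mixture of product states, and let $\bar V$ be the average of their covariance matrices. This matrix is physical, and $\operatorname{Tr}\bar V\le4\bar n+2$. Convexity of the QFI and concavity of the bound (S3) show that Eq. (4) holds with $\bar V$.

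In each product state, $\langle(P-O)^2\rangle\ge\operatorname{Var}P$. Therefore

$$\bar b\le\operatorname{Var}(P|A).\tag{S13}$$

By Eq. (S8), gain $G$ forces $\bar b\le1/G$. The third case then gives Eq. (11). Conversely, $\det V_{u_*}=1$, so $V_{u_*}$ is realized without a reference. This proves part (i). ∎

Equation (13) is the statement $b_*=1/G$, $c_*>0$. The same argument covers separable probes with a noiseless gain $G>1$. They have $\bar b\ge G$, so Eq. (S13) and Theorem 1 place them below the vacuum at long times for every $\kappa>0$.

**Limits.** Fix $\bar n>0$ and let $\kappa\to0$. The energy constraint bounds $G$ and $c_u$, while $b_u\ge1/G$ and $x_u\to\infty$. Hence $u\to1$.

In Eq. (12) this gives $\operatorname{Tr}V_u\ge2G-o(1)$, and $u=1$ achieves $2G$. So $G_{\rm all}\to2\bar n+1$.

In Eq. (11), $\Phi'(1)=3$ gives $G-1\sim\frac32(u_*-1)$. Equality at the optimal gain then requires $(u_*-1)^2(2\kappa)^{-2/3}\to4\bar n$. This proves Eq. (14), and Eq. (13) gives $\cos2\theta_{\rm opt}\to-\tanh r$.

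For $\kappa\to\infty$ we have $c_*\to0$, so $G_{\rm sep}\to e^{2r}$ and $\theta_{\rm opt}\to\pi/2$.

**Ensembles.** For $M$ particles we pass to the collective mode $(Z,P)=M^{-1/2}\sum_j(Z_j,P_j)$ and $M-1$ relative modes, as in distributed sensing [22]. Each mode receives independent noise with covariance $N$. Only the collective mode carries a signal, namely $\sqrt M\,gv$, and it holds at most $\bar n$ quanta.

Treating the relative modes as a reference and omitting their noise shows that $\mathcal F/M$ obeys Eq. (4). Equation (S7) holds for $\mathcal F/M$ with the full $M$-mode channel. Lemma 1, applied to all $M$ modes with trivial $A$, then forces $b\le1/G$. The third case gives Eq. (11). It is attained by preparing the collective mode with covariance $V_{u_*}$ and the other modes in vacuum.

## IV. Entanglement cost of a robust gain

Fix $y>0$ and let $\sigma=\mathcal N_{ye_1e_1^T}(\rho)$. Let $\mathcal F_Z(y)$ be the QFI of $\sigma$ for translations of $Z$. Let $p_y$ be the density of the initial momentum plus independent Gaussian noise of variance $1/y$. Write $J(p)=\int p'^2/p$ for the classical Fisher information of a density.

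The next lemma is in the spirit of the Fisher-length and shift-estimation bounds of Ref. [23].

**Lemma 2.** Every probe satisfies $\mathcal F_Z(y)\le1/y-J(p_y)/y^2$.

*Proof.* Let $\zeta$ be a centered Gaussian variable of variance $y$, and set $\rho_\zeta=e^{-i\zeta P/2}\rho\,e^{i\zeta P/2}$. The derivative of $\sigma$ under translation is $\mathbb E[\zeta\rho_\zeta]/y$. Completing the square in Eq. (S2) gives

$$\mathcal F_Z=\frac1y-\frac1{y^2}\inf_X\varepsilon(X),\qquad\varepsilon(X)=\mathbb E\operatorname{Tr}\rho_\zeta(X-\zeta)^2.$$

It remains to show that $\varepsilon(X)\ge J(p_y)$. For real $k$, the inequality $\cos t\ge1-t^2/2$ gives

$$1-\frac{k^2}8\varepsilon(X)\le\operatorname{Re}\,\mathbb E\operatorname{Tr}\rho_\zeta e^{ik(X-\zeta)/2}\le\big\|\mathbb E\,e^{-ik\zeta/2}\rho_\zeta\big\|_1.$$

Let $\phi$ be the square root of the centered Gaussian density of variance $1/y$. Then

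$$\mathbb E\,e^{-ik\zeta/2}\rho_\zeta=\int\phi(t-k-P)\,\rho\,\phi(t-P)\,dt,$$

because both sides multiply the momentum kernel of $\rho$ by $e^{-y(P-P'+k)^2/8}$.

By the Cauchy–Schwarz inequality for Hilbert–Schmidt operators, the trace norm of this integral is at most $\int\sqrt{p_y(t-k)p_y(t)}\,dt$. Hence

$$\varepsilon(X)\ge\frac4{k^2}\int\Big(\sqrt{p_y(t-k)}-\sqrt{p_y(t)}\Big)^2dt.$$

The density $p_y$ is smooth and positive, so Fatou's lemma as $k\to0$ gives $\varepsilon(X)\ge J(p_y)$. ∎

**Lemma 3.** A probe with robust gain $G$ satisfies $\mathcal F_Z(y)\ge1/(y+1/G)$ for all $y>0$.

*Proof.* Let $\kappa\to0$ through values at which the gain holds, and set $x=(y/\kappa)^{1/3}\to\infty$. Let $\mathcal F'$ be the QFI of the fixed state $\sigma$ under the displacement $gv$.

By Eq. (S1), the remaining noise is parallel to $v$. Splitting the signal as in Eq. (S3) gives

$$\mathcal F\le\lambda^2\mathcal F'+(1-\lambda)^2\frac{x}{3\kappa}$$

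for all real $\lambda$. Optimizing over $\lambda$ yields $1/\mathcal F\ge1/\mathcal F'+3\kappa/x$. Thus $\mathcal F\ge\mathcal B_G$ implies

$$\mathcal F'\ge x^2h_G\ge\frac{x^4}{y+1/G}.$$

The QFI of $\sigma$ for translations of $P$ is at most $a$, by contractivity. The triangle inequality for the norm (S2) therefore gives $\sqrt{\mathcal F'}\le x^2\sqrt{\mathcal F_Z}+x\sqrt a$. Dividing by $x^2$ and taking the limit proves the claim. ∎

**Lemma 4.** A pure probe with entanglement entropy $S$ satisfies

$$J(p_y)\,[\operatorname{Var}(P|A)+1/y]\ge e^{-2S}.$$

*Proof.* Let $T$ be the noisy momentum outcome with density $p_y$, and measure $O$ on $A$. Write $\mathsf H$ for differential entropy.

Measuring $T$ prepares an ensemble on $A$ whose average is $\rho_A$. The Holevo bound [24] therefore gives $\mathsf H(T)-\mathsf H(T|O)\le S$. Since Gaussians maximize entropy at a given second moment,

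$$e^{2\mathsf H(T|O)}\le e^{2\mathsf H(T-O)}\le2\pi e\,[\langle(P-O)^2\rangle+1/y].$$

Stam's inequality [25] states that $e^{2\mathsf H(T)}J(p_y)\ge2\pi e$. Combining the three inequalities and taking the infimum over $O$ proves the claim. ∎

**Proof of Theorem 3(i).** Letting $\kappa\to0$ at fixed $x$ in $h_V\ge h_G$ gives $a+2cx+bx^2\ge G(1+x^2)$. Hence $G\le\min(a,b)\le2\bar n+1$.

Now take any decomposition of the probe into pure states, and denote averages over it by a bar. Convexity of the QFI together with Lemmas 2 and 3 gives

$$\overline{J(p_y)}\le y-\frac{y^2}{y+1/G}=\frac1{G+1/y}.\tag{S14}$$

The inference variance is an infimum of linear functions of the state, so it is concave. Equation (S8) then gives $\overline{\operatorname{Var}(P|A)}\le1/G$.

By Lemma 4 and the Cauchy–Schwarz and Jensen inequalities,

$$\frac{1/G+1/y}{G+1/y}\ge\Big(\overline{e^{-S}}\Big)^2\ge e^{-2\bar S}.$$

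Letting $y\to\infty$ gives $\bar S\ge\ln G$. The infimum of $\bar S$ over all decompositions is $E_F$. ∎

**Proof of Theorem 3(ii).** The two-mode squeezed vacuum is a Gaussian purification of $V=(2\bar n+1)I$, so Proposition 1 gives its QFI. Its entanglement entropy is

$$(\bar n+1)\ln(\bar n+1)-\bar n\ln\bar n=\int_{\bar n}^{\bar n+1}(1+\ln t)\,dt\le1+\ln\big(\bar n+\tfrac12\big),$$

by concavity of the logarithm. ∎

**Proof of Theorem 3(iii).** Equation (S8) gives $b\le1$. Lemmas 2 and 3, applied to the probe itself, give $J(p_y)\le1/(1+1/y)$.

The Cramér–Rao inequality gives $J(p_y)\ge1/(b+1/y)$, with equality only for a Gaussian density. Hence $b=1$ and $p_y$ is Gaussian. Dividing characteristic functions shows that $P$ is Gaussian with unit variance.

A squeezed vacuum with $b=1$ has

$$h_V=1+\frac{(x+c)^2}{1+y},\qquad c=\pm2\sinh r.$$

For $c>0$ this exceeds $h_1$ at all $x$ and $\kappa$. For $c<0$ it is smaller than $h_1$ at $x=-c$. The conditions $b=1$ and $c>0$ are equivalent to $\tan\theta=e^r$. ∎

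## V. Measurement schemes

Write $V=\nu KK^T$, with $\nu=\sqrt{\det V}$ and $K$ symplectic. Take the two-mode squeezed vacuum whose covariance has diagonal blocks $\nu I$ and off-diagonal block $\sqrt{\nu^2-1}\,\Sigma$, where $\Sigma=\operatorname{diag}(1,-1)$. Applying $K$ to the particle gives a Gaussian purification of $V$.

Let $R=(Z,P)^T$, and let $R_A$ be the quadratures of the reference. Define

$$R'=R-\frac{\sqrt{\nu^2-1}}\nu\,K\Sigma R_A.$$

Initially $R'$ has covariance $KK^T/\nu=W$. After the fall, in the interaction picture, it has mean $gv$ and covariance $W+N$.

Put $\ell=(W+N)^{-1}v$. The observable $\ell^TR'/(\ell^Tv)$ has a Gaussian distribution with mean $g$ and variance $1/[v^T(W+N)^{-1}v]$. It therefore attains the bound (S3), which completes the proof of Proposition 1. It is the sum of one particle quadrature and one reference quadrature, and these can be measured separately.

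By Eq. (S1) and the Sherman–Morrison formula,

$$\ell\ \propto\ (W+ye_1e_1^T)^{-1}v\ \propto\ \begin{pmatrix}bx+c\\-(a+cx+y\det V)\end{pmatrix}.$$

In the laboratory frame the particle quadrature is $\ell_1(Z-2xP)+\ell_2P$. This is proportional to $P-\chi Z$, with $\chi$ given by Eq. (16). All the optimal probes of Theorems 2 and 3 have $c\ge0$, so $\chi$ is finite and positive and the pulse is an ordinary focusing lens.
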